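\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Post-Newtonian cosmology and bounds on structure growth in a relativistic MOND theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relativistic MOND theory of Blanchet, Marsat and Skordis was recently expanded to first post-Newtonian (1PN) order in cosmology, with the MOND field held at rest and absent from the background. Baryon perturbations were then found to grow as $a^2$, faster than with cold dark matter (CDM). We derive the 1PN equations without either restriction. The $a^2$ solution violates the conservation law of the MOND field, and we replace it by two upper bounds, valid for the nonlinear 0PN equations without symmetry. First, for a class of models and at all accelerations, the peculiar gravity is bounded by the CDM growth function, with $G$ multiplied by the ratio of the largest to the mean density. In planar symmetry this factor is absent at any amplitude. Second, in the MOND regime, for any interpolating function and any convex kinetic function, the rms density contrast grows no faster than with CDM, up to explicit corrections which vanish with the density contrast and the velocity gradient. On small scales the limit drops to $a^{0.61}$ for a baryon fraction of $0.16$. Both bounds are attained in the linear limit.
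\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Milgrom's modified Newtonian dynamics (MOND) accounts for galaxy rotation curves by strengthening gravity at accelerations below $a_M \simeq 1.2\times 10^{-8}\,{\rm cm/sec^2}$ \cite{Milgrom}. In the formulation of Bekenstein and Milgrom, Poisson's equation becomes $\nabla\cdot(f\nabla\Phi)=4\pi G\varrho$. Here $f$ is a function of $x=|\nabla\Phi|/a_M$, with $f\simeq x$ for $x\ll1$ and $f\simeq 1$ for $x\gg1$ \cite{Bekenstein-Milgrom}.

A stronger force suggests an earlier formation of structure \cite{Sanders}. Nusser applied the modified Poisson's equation to cosmological fluctuations and found $\delta\propto a^2$, compared with $\delta\propto a$ for cold dark matter (CDM) \cite{Nusser}. The early galaxies seen by JWST have renewed interest in this prediction \cite{McGaugh}. Whether a given relativistic theory shares it is a separate question. In generalized Einstein-aether theories, for example, MOND in galaxies does not imply MOND in cosmology \cite{Thomas}.

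Blanchet and Marsat obtained MOND from a preferred time function $\tau$, the khronon \cite{Blanchet-Marsat}. Blanchet and Skordis added a kinetic term which makes the same field behave as dust in the background and in large-scale linear perturbations \cite{Blanchet-Skordis,Blanchet-Skordis-2}; see \cite{review} for the present status. Following \cite{Hwang-Noh}, we call this the BMS theory. Its slow-motion limit about Minkowski spacetime was derived in \cite{Flanagan,Blanchet-Skordis}. There the $\tau$-field is a fluid with a velocity potential $\sigma$, and MOND is recovered for stationary systems. Flanagan showed that order-unity departures are to be expected otherwise, and outlined the 1PN corrections in the absence of the kinetic term \cite{Flanagan}.

Hwang and Noh derived the cosmological post-Newtonian (PN) equations of the theory to 1PN order, and recovered Nusser's $a^2$ growth at 0PN order \cite{Hwang-Noh}. They pointed out two restrictions of their treatment. The $\tau$-field does not contribute to their PN background, and they left open whether an expansion exists when it does. They also imposed $\sigma=0$, which is a physical condition and not a gauge choice.

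Here, we remove both restrictions, and find that the conclusion on growth is reversed. Linear theory alone cannot settle this matter, because it sets $f=0$ and so discards the term responsible for MOND. We therefore keep $f$ exactly and prove upper bounds on the growth for the nonlinear 0PN equations. To our knowledge, no such bounds were previously available for this theory.

Section \ref{sec:covariant} writes the theory in variables suited to the PN expansion, and Sec.~\ref{sec:BG} treats the background. Section \ref{sec:PN} derives the 1PN equations and examines the condition $\sigma=0$. Section \ref{sec:growth} proves the two bounds, Eqs.~(\ref{bound-1}) and (\ref{bound-2}). Section \ref{sec:discussion} discusses their scope.

We use $x^0=ct$ and comoving spatial coordinates, with $a$ the scale factor and $H\equiv\dot a/a$. An overbar denotes a background value. Baryons are treated as dust and radiation is ignored.

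\section{Relativistic MOND}
\label{sec:covariant}

The BMS Lagrangian is \cite{Blanchet-Marsat,Blanchet-Skordis}
\begin{equation}
{\cal L}=\sqrt{-g}\Big\{\frac{c^4}{16\pi G}\big[R-2\Lambda-2{\cal J}(A)+2{\cal K}(Q)\big]+L_{\rm m}\Big\},
\end{equation}
with ${\cal J}(0)=0$ and
\begin{equation}
Q\equiv c\sqrt{-\tau^{,a}\tau_{,a}},\quad
U_a\equiv-\frac{c}{Q}\tau_{,a},\quad
A_a\equiv c^2U_{a;b}U^b,\quad
A\equiv\frac{A^aA_a}{c^4}.
\label{Q}
\end{equation}
We introduce
\begin{equation}
h\equiv c^2\ln Q,\quad Y\equiv A^aA_a,\quad
\Pi(h)\equiv\frac{c^4}{8\pi G}{\cal K},\quad
F(Y)\equiv-c^4{\cal J},\quad
\chi\equiv\frac{dF}{dY}.
\end{equation}
The variable $h$ plays the role of a specific enthalpy and $\Pi$ that of a pressure. A prime on $\Pi$ denotes $d/dh$. The acceleration is exactly $A_a=-(\delta_a^b+U_aU^b)h_{,b}$.

In these variables the energy-momentum tensor and the equation of motion of the $\tau$-field \cite{Blanchet-Skordis,Hwang-Noh} read
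\begin{align}
T^\tau_{ab}&=\varrho_\tau c^2U_aU_b+\Big(\Pi+\frac{F}{8\pi G}\Big)g_{ab}-\frac{\chi}{4\pi G}A_aA_b,
\label{Tab}\\
j^a{}_{;a}&=0,\qquad
j^a\equiv\frac1Q\Big(\varrho_\tau U^a+\frac{\chi}{4\pi Gc^2}A^aU^bh_{,b}\Big),
\label{current}
\end{align}
where
\begin{equation}
\varrho_\tau\equiv\Pi'(h)+\frac{1}{4\pi G}(\chi A^a)_{;a}.
\label{rho-def}
\end{equation}

The MOND interpolating function is $f(x)=1-\chi$, with $x\equiv\sqrt Y/a_M$. We keep $F$ and $\Pi$ general. As examples we use the simple interpolating function and the model-I of \cite{Hwang-Noh},
\begin{align}
&f=\frac{x}{1+x},\qquad F=2a_M^2\,[x-\ln(1+x)],
\label{simple}\\
&{\cal K}=\frac{2\nu^2}{n+1}{\cal K}_{n+1}(Q-1)^{n+1},\qquad {\cal K}_{n+1}>0,\quad n\geq1,\quad Q>1.
\label{model-I}
\end{align}

\section{Cosmological Background}
\label{sec:BG}

In a flat Friedmann background we have $A_a=0$ and $\bar\varrho_\tau=\Pi'(\bar h)$. Equation (\ref{current}) shows that $a^3\bar\varrho_\tau/\bar Q$ is constant. The pressure is $\bar p_\tau=\Pi$ and the energy density is $c^2\Pi'-\Pi$. The equation of state and the sound speed are thus
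\begin{equation}
w_\tau=\frac{\Pi}{c^2\Pi'-\Pi},\qquad
c_\tau^2=\frac{\Pi'}{c^2\Pi''-\Pi'},\qquad
\dot{\bar h}=-3Hc^2c_\tau^2 .
\label{w}
\end{equation}

These relations determine the PN counting. For any fluid, a PN expansion requires $w$ and the squared sound speed to be of order $c^{-2}$. By Eq.~(\ref{w}), $\bar Q$ is then constant up to terms of order $c^{-2}$. A constant rescaling of $\tau$, which only relabels the argument of ${\cal K}$, sets this constant to unity. We therefore {\it hold $\Pi(h)$ and $F(Y)$ fixed as $c\to\infty$}. This demands nothing of ${\cal K}$ beyond the dust-like behavior for which it was introduced.

For model-I we have $\Pi\propto\nu^2{\cal K}_{n+1}c^{2-2n}h^{n+1}$ to leading order, so the combination $\nu^2{\cal K}_{n+1}c^{2-2n}$ is held fixed. If $\nu^2{\cal K}_{n+1}$ is held fixed and $\bar\tau=t$, as in \cite{Hwang-Noh}, the background density is lost, and the models with $n\geq2$ drop out of the 0PN equations.

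To 0PN order, with $\bar\varrho\equiv\bar\varrho_b+\bar\varrho_\tau\propto a^{-3}$, we have
\begin{equation}
H^2=\frac{8\pi G}{3}\bar\varrho+\frac{\Lambda c^2}{3},\qquad \dot H=-4\pi G\bar\varrho .
\label{Friedmann}
\end{equation}
We assume $H>0$ and $\Lambda\geq0$.

\section{PN approximation}
\label{sec:PN}

\subsection{1PN equations with a moving $\tau$-fluid}
\label{sec:1PN}

We take the 1PN metric of \cite{HNP,Hwang-Noh},
\begin{equation}
g_{00}=-\Big(1+\frac{2\Phi}{c^2}\Big),\quad
g_{0i}=-\frac{aP_i}{c^3},\quad
g_{ij}=a^2\Big(1-\frac{2\Psi}{c^2}\Big)\delta_{ij},
\end{equation}
where $\Phi$ includes its 1PN part. No temporal gauge condition is imposed at 1PN order. We write
\begin{equation}
\tau=t+\frac{\sigma}{c^2},\qquad
{\bf u}\equiv-\frac1a\nabla\sigma,\qquad
{\bf e}\equiv-\frac1a\nabla h .
\end{equation}
Here $\sigma$ includes its 1PN part and also a homogeneous part, with $\dot{\bar\sigma}=c^2(\bar Q-1)$.

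Equation (\ref{Tab}) gives $T^0_0={\cal O}(c^2)$, $T^0_i={\cal O}(c)$ and $T^i_j={\cal O}(1)$, as for an ordinary fluid. Hence $\Psi=\Phi$ to leading order, and $\sqrt{-g}=a^3(1-2\Phi/c^2)$.

The definition of $Q$ in Eq.~(\ref{Q}) gives, up to ${\cal O}(c^{-6})$,
\begin{equation}
1+\frac{\dot\sigma}{c^2}-\frac{{\bf P}\cdot{\bf u}}{c^4}
=\Big(1+\frac{2\Phi}{c^2}\Big)^{1/2}
\Big[Q^2+\Big(1+\frac{2\Phi}{c^2}\Big)\frac{u^2}{c^2}\Big]^{1/2}.
\end{equation}
Using $Q=\exp(h/c^2)$ and expanding, we obtain a Bernoulli equation,
\begin{equation}
\dot\sigma=\Phi+h+\frac{u^2}{2}
+\frac1{c^2}\Big[\frac{h^2-\Phi^2}{2}+h\Phi+\frac{3\Phi-h}{2}u^2-\frac{u^4}{8}+{\bf P}\cdot{\bf u}\Big].
\label{Bernoulli}
\end{equation}

The four-vector has $U_i=au_i/(cQ)$. Raising the index gives $U^i=U^0v_\tau^i/(ac)$, with
\begin{equation}
U^0=1+\frac1{c^2}\Big(\frac{u^2}{2}-\Phi\Big),\qquad
{\bf v}_\tau={\bf u}+\frac1{c^2}\Big[\Big(3\Phi-h-\frac{u^2}{2}\Big){\bf u}+{\bf P}\Big].
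\end{equation}
Let ${\cal D}h\equiv\dot h-{\bf u}\cdot{\bf e}$, so that $U^bh_{,b}={\cal D}h/c$ to leading order. From $A^a=-g^{ab}h_{,b}-U^aU^bh_{,b}$ we find
\begin{align}
&A^0=\frac{{\bf u}\cdot{\bf e}}{c},\qquad
A^i=\frac1a\Big[\Big(1+\frac{2\Phi}{c^2}\Big)e^i-\frac{u^i{\cal D}h}{c^2}\Big],
\nonumber\\
&Y=|{\bf e}|^2+\frac1{c^2}\big[2\Phi|{\bf e}|^2+({\cal D}h)^2-\dot h^2\big].
\label{Y}
\end{align}
The 1PN part of $Y$ vanishes with ${\bf e}$. Thus the square root in the MOND limit, $\chi\simeq1-\sqrt Y/a_M$, produces no singular term in $\chi{\bf e}$.

Equations (\ref{rho-def}) and (\ref{current}) now become
\begin{align}
&4\pi G\,[\varrho_\tau-\Pi'(h)]
=\Big(1+\frac{2\Phi}{c^2}\Big)\frac1a\nabla\cdot(\chi{\bf e})
+\frac1{c^2}\Big[\frac1{a^3}\partial_t(a^3\chi\,{\bf u}\cdot{\bf e})-\frac1a\nabla\cdot(\chi{\bf u}\,{\cal D}h)\Big],
\label{closure-1PN}\\
&\frac1{a^3}\partial_t(a^3\varrho_*)
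+\frac1a\nabla\cdot\Big(\varrho_*{\bf v}_\tau+\frac{\chi{\bf e}\,{\cal D}h}{4\pi Gc^2}\Big)=0,
\qquad
\varrho_*\equiv\varrho_\tau\Big[1+\frac1{c^2}\Big(\frac{u^2}{2}-3\Phi-h\Big)\Big],
\label{continuity-1PN}
\end{align}
where $\chi$ is evaluated at the $Y$ of Eq.~(\ref{Y}).

The geometric side of Einstein's equation is the standard one \cite{HNP,Hwang-Noh}. With $\Psi=\Phi$, and with the background subtracted, the $00$ and $0i$ components are
\begin{align}
&\frac{\Delta}{a^2}\Phi+\frac1{c^2}\Big[3\ddot\Phi+9H\dot\Phi+6\frac{\ddot a}{a}\Phi
-\frac{2}{a^2}|\nabla\Phi|^2-\frac1{a^2}\partial_t(a\nabla\cdot{\bf P})\Big]
=4\pi G(\varrho_{\rm act}-\bar\varrho_{\rm act}),
\label{E00}\\
&-2\nabla(\dot\Phi+H\Phi)+\frac1{2a}\big[\nabla(\nabla\cdot{\bf P})-\Delta{\bf P}\big]
=8\pi Ga\,(\varrho_b{\bf v}_b+\varrho_\tau{\bf u}).
\label{E0i}
\end{align}
The source is $\varrho_{\rm act}\equiv(T^i_i-T^0_0)/c^2$, and Eq.~(\ref{Tab}) gives
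\begin{equation}
\varrho_{\rm act}=\varrho_b+\varrho_\tau
+\frac2{c^2}\Big(\varrho_bv_b^2+\varrho_\tau u^2+\Pi+\frac{F-\chi|{\bf e}|^2}{8\pi G}\Big).
\label{rho-act}
\end{equation}

Equations (\ref{Bernoulli})--(\ref{rho-act}) close the 1PN system, together with the usual baryon equations \cite{HNP} and a gauge condition such as $\nabla\cdot{\bf P}=0$. Terms multiplied by $c^{-2}$ are evaluated on the 0PN solution. The divergence of Eq.~(\ref{E0i}) follows from the 0PN parts of Eq.~(\ref{E00}) and of the continuity equations, so it imposes no further constraint.

As a check, set $\sigma=0$. Equation (\ref{Bernoulli}) gives $h=-\Phi+\Phi^2/c^2$. Equations (\ref{continuity-1PN}) and (\ref{E00}) then reduce to the 1PN energy conservation and Poisson equations of \cite{Hwang-Noh}.

\subsection{0PN limit}
\label{sec:0PN}

To 0PN order ${\bf v}_\tau={\bf u}$. Let ${\bf g}\equiv-\nabla\Phi/a$ and $\varrho\equiv\varrho_b+\varrho_\tau$. For $s=b,\tau$, let ${\cal D}_s\equiv\partial_t+a^{-1}{\bf v}_s\cdot\nabla$. Using the gradient of Eq.~(\ref{Bernoulli}), we have
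\begin{align}
&\partial_t(a^3\varrho_s)+a^2\nabla\cdot(\varrho_s{\bf v}_s)=0,
\label{continuity}\\
&{\cal D}_b{\bf v}_b+H{\bf v}_b={\bf g},\qquad
{\cal D}_\tau{\bf v}_\tau+H{\bf v}_\tau={\bf g}+{\bf e},
\label{Euler}\\
&\frac1a\nabla\cdot{\bf g}=-4\pi G(\varrho-\bar\varrho),
\label{Poisson}\\
&\varrho_\tau=\Pi'(h)+\frac1{4\pi Ga}\nabla\cdot(\chi{\bf e}).
\label{closure}
\end{align}
These extend the equations of \cite{Flanagan,Blanchet-Skordis} to a background containing the $\tau$-fluid.

Both fluids feel Newtonian gravity, and both are conserved. The function $f$ enters only through Eq.~(\ref{closure}), which determines the extra force ${\bf e}$ on the $\tau$-fluid. The pressure of this fluid, one third of the trace of its rest-frame stress, is
\begin{equation}
p_\tau=\Pi+\frac{3F-2\chi|{\bf e}|^2}{24\pi G}.
\label{p-tau}
\end{equation}

\subsection{The condition $\sigma=0$}
\label{sec:sigma}

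If ${\bf v}_\tau=0$, Eq.~(\ref{Euler}) gives ${\bf e}=-{\bf g}$. Equations (\ref{Poisson}) and (\ref{closure}) then combine into the MOND equation
\begin{equation}
\frac1{a^2}\nabla\cdot(f\nabla\Phi)=4\pi G\big[\varrho_b-\bar\varrho_b+\Pi'(h)-\bar\varrho_\tau\big].
\label{MOND}
\end{equation}
The last two terms form the mass-like term. Its coefficient for small $h-\bar h$ is
\begin{equation}
m^2\equiv4\pi G\,\Pi''(\bar h).
\end{equation}
For model-I we have $m^2\simeq n\nu^2{\cal K}_{n+1}(\bar Q-1)^{n-1}$. On the cosmological background this is nonzero for every $n$.

However, ${\bf v}_\tau=0$ also requires $a^3\varrho_\tau$ to be independent of time, by Eq.~(\ref{continuity}). This is the cosmological form of the stationarity condition of \cite{Flanagan,Blanchet-Skordis}. It is noted in \cite{Hwang-Noh}, but it is not imposed on the growing solution found there.

That solution has ${\bf g}$ constant in time and $\bar\varrho_\tau=0$, with the mass-like term neglected. Then $\chi{\bf e}$ is constant in time as well, and Eq.~(\ref{closure}) gives $\varrho_\tau\propto a^{-1}$ instead of $a^{-3}$. {\it The $a^2$ solution therefore does not satisfy the equation of motion of the $\tau$-field.}

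To strengthen gravity, the $\tau$-fluid has to flow into the overdense regions. We next bound the growth that such a flow can produce.

\section{Growth of perturbations}
\label{sec:growth}

We consider regular solutions of Eqs.~(\ref{continuity})--(\ref{closure}) in a periodic box of comoving side $L$, for $t_0\le t\le t_1$. By regular we mean that $\varrho_s$, ${\bf v}_s$, ${\bf g}$ and ${\bf e}$ are continuously differentiable.

Brackets denote the box average, with $\langle\varrho_s\rangle=\bar\varrho_s$. We define $\delta\equiv\varrho/\bar\varrho-1$, $\delta_s\equiv\varrho_s/\bar\varrho_s-1$ and $\beta_s\equiv\bar\varrho_s/\bar\varrho$. The norms used are
\begin{equation}
\|X\|^2\equiv\langle|X|^2\rangle,\qquad
\|X\|_{-1}^2\equiv\sum_{{\bf k}\neq0}\frac{|X_{\bf k}|^2}{k^2}.
\end{equation}
The second norm measures the peculiar gravity, since $\|{\bf g}\|=4\pi G\bar\varrho a\|\delta\|_{-1}$. The average of Eq.~(\ref{closure}) gives
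\begin{equation}
\langle\Pi'(h)\rangle=\bar\varrho_\tau=\Pi'(\bar h).
\label{mean}
\end{equation}

\subsection{Linear perturbation}
\label{sec:linear}

To linear order $\chi=1$, and Eq.~(\ref{closure}) gives $4\pi G\bar\varrho_\tau\delta_\tau=(m^2+k^2/a^2)(h-\bar h)$. Thus
\begin{align}
\ddot\delta_b+2H\dot\delta_b&=4\pi G\bar\varrho\,(\beta_b\delta_b+\beta_\tau\delta_\tau),
\nonumber\\
\ddot\delta_\tau+2H\dot\delta_\tau&=4\pi G\bar\varrho\,(\beta_b\delta_b+\eta_k\beta_\tau\delta_\tau),
\qquad
\eta_k\equiv\frac{m^2}{m^2+k^2/a^2}.
\label{linear}
\end{align}
The factor $\eta_k$ expresses the scale-dependent sound speed of \cite{Blanchet-Skordis,Hwang-Noh}. For $k/a\ll m$ the $\tau$-fluid behaves as CDM, and for $k/a\gg m$ its self-gravity is cancelled. We use these two limits below to show that the nonlinear bounds are sharp.

\subsection{A bound at all accelerations}
\label{sec:energy}

\subsubsection{Cosmic energy equation}

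Define the kinetic, binding and internal energies per unit mass,
\begin{align}
&T\equiv\frac{\langle\varrho_bv_b^2+\varrho_\tau v_\tau^2\rangle}{2\bar\varrho},\qquad
W\equiv\frac{\|{\bf g}\|^2}{8\pi G\bar\varrho}=2\pi G\bar\varrho a^2\|\delta\|_{-1}^2,
\nonumber\\
&E\equiv\frac1{\bar\varrho}\Big[\Big\langle\varrho_\tau h-\Pi-\frac{F}{8\pi G}\Big\rangle-\bar\varrho_\tau\bar h+\Pi(\bar h)\Big].
\label{E-def}
\end{align}
Let ${\cal R}\equiv\langle(\varrho_b{\bf v}_b+\varrho_\tau{\bf v}_\tau)\cdot{\bf g}\rangle/\bar\varrho$ be the rate of work done by gravity. Equations (\ref{continuity}) and (\ref{Euler}) give
\begin{equation}
\dot T=-2HT+{\cal R}+\langle\varrho_\tau{\bf v}_\tau\cdot{\bf e}\rangle/\bar\varrho .
\end{equation}

By Eq.~(\ref{closure}), the expression for $E$ is stationary under variations of $h$ and of $\bar h$ at fixed densities. Only $\varrho_\tau$ and the explicit factors of $a$, including the one in ${\bf e}$, then contribute to $\dot E$. Using Eqs.~(\ref{continuity}) and (\ref{p-tau}), we find
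\begin{equation}
\bar\varrho\dot E=-\langle\varrho_\tau{\bf v}_\tau\cdot{\bf e}\rangle-3H(\langle p_\tau\rangle-\bar p_\tau).
\end{equation}

The time derivative of Eq.~(\ref{Poisson}) shows that $\partial_t(a^2{\bf g})-4\pi Ga^2\sum_s\varrho_s{\bf v}_s$ has zero divergence. It is therefore orthogonal to the gradient field ${\bf g}$, which determines $\dot W$. Altogether,
\begin{equation}
\dot T+\dot E=-2HT+{\cal R}-\frac{3H}{\bar\varrho}(\langle p_\tau\rangle-\bar p_\tau),
\qquad
\dot W=-HW+{\cal R}.
\label{LI}
\end{equation}
The difference of these is the Layzer--Irvine equation \cite{Layzer} for the BMS theory; see \cite{Shtanov} for its extension to other modified forces. We will use the two equations separately.

The bound requires
\begin{equation}
E\geq0,\qquad\langle p_\tau\rangle\geq\bar p_\tau .
\label{positivity}
\end{equation}
These hold if, over the range of values taken by the solution,
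\begin{equation}
F\leq2\chi Y\leq3F,\qquad\Pi''>0,\qquad\Pi'/\Pi''\ \text{is non-decreasing}.
\label{class}
\end{equation}
To see this, insert Eq.~(\ref{closure}) in Eq.~(\ref{E-def}) and integrate by parts:
\begin{equation}
\bar\varrho E=\frac{\langle2\chi Y-F\rangle}{8\pi G}+\langle h\Pi'-\Pi\rangle-(h\Pi'-\Pi)_{h=\bar h}.
\end{equation}
Regard $h\Pi'-\Pi$ and $\Pi$ as functions of $\Pi'$. Their derivatives are $h$ and $\Pi'/\Pi''$, so both functions are convex. Equation (\ref{positivity}) follows from Jensen's inequality with Eqs.~(\ref{mean}) and (\ref{p-tau}).

The first condition in Eq.~(\ref{class}) holds for every MOND function at small $x$, where $F\simeq Y$. For the function (\ref{simple}) it holds at {\it all} accelerations. Indeed, $\chi$ is positive and decreasing, so $F\geq\chi Y$, while $\chi\sqrt Y$ is increasing, so $F\leq2\chi Y$.

Model-I has $\Pi'/\Pi''=h/n$ and satisfies the other two conditions for every $n$. A solution with $\varrho_\tau>0$ cannot leave the branch $h>0$, because Eq.~(\ref{closure}) gives $\Pi'(h)\geq\varrho_\tau$ at a minimum of $h$.

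\subsubsection{Comparison with CDM}

We now show the following. Suppose that the densities are non-negative and that Eq.~(\ref{positivity}) holds. Let $\gamma\geq1$ be a constant such that
\begin{equation}
\langle\varrho\,|{\bf g}|^2\rangle\leq\gamma\bar\varrho\,\|{\bf g}\|^2
\label{gamma}
\end{equation}
for $t_0\le t\le t_1$. The largest value of $\varrho/\bar\varrho$ is always such a constant. Let $D$ solve
\begin{equation}
\ddot D+2H\dot D=\Gamma^2D,\qquad\Gamma^2\equiv4\pi G\gamma\bar\varrho,
\label{D-eq}
\end{equation}
with initial values at $t_0$ satisfying
\begin{equation}
0<\dot D\leq\tfrac32\gamma HD,\qquad
\|\delta\|_{-1}\leq D,\qquad
2\gamma(T+E)\leq a^2\dot D^2 .
\label{initial}
\end{equation}
A suitable multiple of the growing mode meets these conditions. Then
\begin{equation}
\boxed{\ \|\delta\|_{-1}\leq D(t)\quad\text{for }t_0\leq t\leq t_1 .\ }
\label{bound-1}
\end{equation}
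The derivation has four steps.

(i) The Cauchy--Schwarz inequality and Eq.~(\ref{gamma}) give ${\cal R}\leq2\Gamma\sqrt{TW}$. A density bound is used in a similar way in Loeper's estimates for the Vlasov--Poisson system \cite{Loeper}. Equation (\ref{D-eq}) keeps $D$ and $\dot D$ positive. With $r\equiv\dot D/D$, we therefore have
\begin{equation}
{\cal R}\leq\frac{\Gamma^2}{r}T+rW .
\label{CS}
\end{equation}

(ii) The inequality $r\leq\frac32\gamma H$ persists. At a point of equality, Eq.~(\ref{Friedmann}) gives $\Gamma^2\leq rH$, and so
\begin{equation}
\frac{d}{dt}\Big(r-\frac32\gamma H\Big)=-r^2-2Hr+\frac52\Gamma^2\leq-r\Big(r-\frac H2\Big)<0 .
\end{equation}

(iii) Fix a time $t_*\leq t_1$. Let $G_*$ solve Eq.~(\ref{D-eq}) with $G_*(t_*)=0$ and $\dot G_*(t_*)=-1$. Integrating backward shows that $G_*>0$ and $\dot G_*<0$ for $t<t_*$. Define the non-negative weights
\begin{equation}
\alpha_1\equiv\frac{G_*}{\dot D},\qquad\alpha_2\equiv-\frac{\dot G_*}{\Gamma^2D}.
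\end{equation}
Using $\Gamma^2\propto a^{-3}$, they obey
\begin{equation}
\dot\alpha_1=2H\alpha_1-\frac{\Gamma^2}{r}(\alpha_1+\alpha_2),\qquad
\dot\alpha_2=H\alpha_2-r(\alpha_1+\alpha_2).
\label{weights}
\end{equation}
We also need $\dot\alpha_1\leq0$. We have $\dot D^2\dot\alpha_1=\dot G_*\dot D-G_*\ddot D$. Differentiating, and using Eq.~(\ref{D-eq}) with $\dot H=-\Gamma^2/\gamma$, gives
\begin{equation}
\frac{d}{dt}\big(a^2\dot D^2\dot\alpha_1\big)=a^2G_*\Gamma^2D\Big(3H-\frac{2r}{\gamma}\Big)\geq0,
\end{equation}
where the sign follows from (ii). Since $\dot\alpha_1<0$ at $t_*$, it is negative at all earlier times.

(iv) Let $I\equiv\alpha_1(T+E)+\alpha_2W$. Equations (\ref{LI}) and (\ref{weights}) give
\begin{equation}
\dot I=\dot\alpha_1E-\frac{3H\alpha_1}{\bar\varrho}(\langle p_\tau\rangle-\bar p_\tau)
+(\alpha_1+\alpha_2)\Big({\cal R}-\frac{\Gamma^2}{r}T-rW\Big).
\end{equation}
Each term is non-positive, by (iii) and Eqs.~(\ref{positivity}) and (\ref{CS}). We have $W=a^2\Gamma^2\|\delta\|_{-1}^2/(2\gamma)$, so Eq.~(\ref{initial}) implies
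\begin{equation}
I(t_*)\leq I(t_0)\leq\frac{a^2}{2\gamma}\big(G_*\dot D-\dot G_*D\big).
\end{equation}
The right-hand side is a constant Wronskian, equal to $a^2D/(2\gamma)$ at $t_*$. The left-hand side equals $a^2\|\delta\|_{-1}^2/(2\gamma D)$ at $t_*$. As $t_*$ is arbitrary, Eq.~(\ref{bound-1}) follows.

\subsubsection{Baryons, planar symmetry and sharpness}

The same function bounds the baryons alone. Let $V_b^2\equiv\langle\varrho_bv_b^2\rangle/\bar\varrho_b$. Suppose in addition that $\varrho_b\leq\gamma\bar\varrho_b$ throughout, and that $\|\delta_b\|_{-1}\leq D$ and $\sqrt\gamma\,V_b\leq a\dot D$ at $t_0$. Equations (\ref{Euler}) and (\ref{bound-1}) give
\begin{equation}
\frac{d}{dt}(a\sqrt\gamma\,V_b)\leq\gamma a\|{\bf g}\|\leq a^2\Gamma^2D=\frac{d}{dt}(a^2\dot D).
\end{equation}
Equation (\ref{continuity}) gives $\|\dot\delta_b\|_{-1}\leq\sqrt\gamma\,V_b/a$. Integrating these in turn,
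\begin{equation}
\sqrt\gamma\,V_b\leq a\dot D,\qquad\|\delta_b\|_{-1}\leq D .
\end{equation}

In the matter era the growing mode is $D\propto a^p$, with $p=(\sqrt{1+24\gamma}-1)/4$. For small density contrast $\gamma\to1$ and $p\to1$, however small $|{\bf g}|/a_M$ may be. The exponent $p=2$ would require $\gamma=10/3$.

In planar symmetry, Eq.~(\ref{Poisson}) makes $\delta\,|{\bf g}|^2$ a total derivative. Equation (\ref{gamma}) then holds with $\gamma=1$, and Eq.~(\ref{bound-1}) holds {\it at any amplitude} with the unmodified CDM growth function.

The Zel'dovich solution of CDM \cite{Zeldovich}, $x^1=q+D\psi(q)$ with $\psi$ of zero mean and unit variance, has $\|\delta\|_{-1}=D$ and $2T=a^2\dot D^2$. Thus a planar BMS perturbation never overtakes a growing-mode CDM pancake which starts with at least the same $W$ and with kinetic energy at least $T+E$.

Finally, the bound cannot be lowered. A linear mode with $\delta_b=\delta_\tau$ has $E/W=\beta_\tau^2(1-\eta_k)$. For $k/(am)\to0$ this ratio vanishes, and the growing mode of Eq.~(\ref{linear}) gives equality in Eq.~(\ref{bound-1}).

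\subsection{Density variance in the MOND regime}
\label{sec:variance}

The norm in Eq.~(\ref{bound-1}) favors long wavelengths, and Eq.~(\ref{class}) restricts ${\cal K}$. In the MOND regime we can bound the density variance itself, assuming only $\Pi''\geq0$. This includes the Dirac--Born--Infeld function of \cite{Blanchet-Skordis}. It also includes the case ${\cal K}=0$, $\bar\varrho_\tau=0$, in which the $a^2$ solution was obtained. Here $\varrho_\tau$ may have either sign.

\subsubsection{Self-force of the $\tau$-fluid}

The symmetric matrix $N_{ij}\equiv\partial(fe_i)/\partial e_j$ has eigenvalues $f$ and $f+x\,df/dx$. Let $\phi$ be the largest of their absolute values on the solution. We define the MOND regime by
\begin{equation}
\phi\leq\tfrac12 .
\label{phi}
\end{equation}
For the function (\ref{simple}) this means $|{\bf e}|\leq(\sqrt2-1)a_M$.

Let $S\equiv4\pi G(\varrho_\tau-\bar\varrho_\tau)$ and $C\equiv\nabla\cdot{\bf e}/a$. The force which the $\tau$-fluid exerts on itself, gravity included, has divergence $C-S$. We show that
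\begin{equation}
\|S-C\|\leq\eta\|S\|,\qquad
\eta\equiv\min\Big\{1,\ \frac{\phi+\kappa}{1-\phi}\Big\},\qquad
\kappa\equiv\max\Big[4\pi G\,\Pi''(h)\Big(\frac{aL}{2\pi}\Big)^2\Big],
\label{self-force}
\end{equation}
where the maximum is over the solution.

As ${\bf e}$ is a gradient, Fourier transformation gives $\langle(\nabla\cdot{\bf X})(\nabla\cdot{\bf e})\rangle=\langle X_{i,j}e_{i,j}\rangle$ for any periodic ${\bf X}$. In particular, $\|\nabla{\bf e}\|=a\|C\|$. Multiplying Eq.~(\ref{closure}) by $4\pi GC$ and averaging, we find
\begin{equation}
\langle SC\rangle=\frac1{a^2}\big\langle e_{i,j}(\delta_{ik}-N_{ik})e_{k,j}\big\rangle
+4\pi G\langle\Pi''|{\bf e}|^2\rangle\geq(1-\phi)\|C\|^2 .
\label{coercive}
\end{equation}
Hence $\|S-C\|^2\leq\|S\|^2-(1-2\phi)\|C\|^2\leq\|S\|^2$.

For the second entry in $\eta$, use Eq.~(\ref{mean}) to write Eq.~(\ref{closure}) as
\begin{equation}
S-C=-\frac1a\nabla\cdot(f{\bf e})+4\pi G\big(\Pi'-\langle\Pi'\rangle\big).
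\end{equation}
The first term has norm at most $\|\nabla(f{\bf e})\|/a\leq\phi\|C\|$. The second has norm at most $\kappa\|C\|$, by Poincar\'e's inequality applied to $\Pi'(h)$ and then to $\nabla h$. Equation (\ref{coercive}) gives $\|C\|\leq\|S\|/(1-\phi)$, which completes the proof of Eq.~(\ref{self-force}).

\subsubsection{Bound on the variance}

Define $d_s\equiv(\varrho_s-\bar\varrho_s)/\bar\varrho$, which remains meaningful for $\bar\varrho_\tau=0$. Let $\Theta_s$ be the matrix $v_{si,j}/a$, with trace $\theta_s$ and Euclidean norm $|\Theta_s|$. Let $\epsilon>0$ be a constant such that, for both fluids and for $t_0\le t\le t_1$,
\begin{equation}
|d_s|\leq\epsilon,\qquad|\Theta_s|\leq\epsilon H,\qquad|\theta_s|\leq\epsilon H .
\label{epsilon}
\end{equation}
We do not expand in $\epsilon$.

Equations (\ref{continuity}) and (\ref{Euler}) give
\begin{equation}
{\cal D}_sd_s=-(\beta_s+d_s)\theta_s,\qquad
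{\cal D}_s\Theta_s+2H\Theta_s+\Theta_s^2=-\frac1{a^2}\nabla\nabla\psi_s,
\end{equation}
with $\psi_b\equiv\Phi$ and $\psi_\tau\equiv\Phi+h$. For any scalar $X$ we have $d\langle X\rangle/dt=\langle{\cal D}_sX+\theta_sX\rangle$. Thus
\begin{align}
\frac12\frac{d}{dt}\|d_s\|^2&=-\Big\langle d_s\theta_s\Big(\beta_s+\frac{d_s}{2}\Big)\Big\rangle,
\nonumber\\
\frac12\frac{d}{dt}\|\Theta_s\|^2&\leq-\Big(2-\frac32\epsilon\Big)H\|\Theta_s\|^2+\frac1{a^2}\|\Theta_s\|\,\|\Delta\psi_s\| .
\end{align}
In the second line we used $|\Theta_{ij}\Theta_{ik}\Theta_{kj}|\leq|\Theta|^3$ and $\|\nabla\nabla\psi\|=\|\Delta\psi\|$.

We have $\|\theta_s\|\leq\|\Theta_s\|$ and $\Delta\psi_\tau/a^2=4\pi G\bar\varrho\,d_b+S-C$. With $\tilde\beta_s\equiv\beta_s+\epsilon/2$, Eq.~(\ref{self-force}) then gives
\begin{align}
\frac{d}{dt}\|d_s\|&\leq\tilde\beta_s\|\Theta_s\|,
\nonumber\\
\frac{d}{dt}\|\Theta_b\|&\leq-\Big(2-\frac32\epsilon\Big)H\|\Theta_b\|+4\pi G\bar\varrho\,\big(\|d_b\|+\|d_\tau\|\big),
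\nonumber\\
\frac{d}{dt}\|\Theta_\tau\|&\leq-\Big(2-\frac32\epsilon\Big)H\|\Theta_\tau\|+4\pi G\bar\varrho\,\big(\|d_b\|+\eta\|d_\tau\|\big).
\label{system}
\end{align}

Let $\lambda$ be the larger root of
\begin{equation}
(\lambda-\tilde\beta_b)(\lambda-\eta\tilde\beta_\tau)=\tilde\beta_b\tilde\beta_\tau,
\label{lambda}
\end{equation}
and let $\ell\equiv(\lambda-\tilde\beta_b)/\tilde\beta_\tau$. Then $0<\ell\leq1$ and $\lambda\leq1+\epsilon$, with $\ell=1$ and $\lambda=1+\epsilon$ for $\eta=1$. Define
\begin{equation}
X\equiv\|d_b\|+\ell\|d_\tau\|,\qquad
Z\equiv\tilde\beta_b\|\Theta_b\|+\ell\tilde\beta_\tau\|\Theta_\tau\| .
\end{equation}
Since $\tilde\beta_b+\ell\tilde\beta_\tau=\lambda$ and $\tilde\beta_b+\eta\ell\tilde\beta_\tau=\lambda\ell$, Eq.~(\ref{system}) implies
\begin{equation}
\dot X\leq Z,\qquad\dot Z\leq-\Big(2-\frac32\epsilon\Big)HZ+4\pi G\bar\varrho\lambda X .
\end{equation}
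The off-diagonal coefficients are non-negative, so $X$ and $Z$ stay below the solution of the corresponding equalities. Therefore
\begin{equation}
\boxed{\ \|d_b\|+\ell\|d_\tau\|\leq\tilde D(t),\qquad
\ddot{\tilde D}+\Big(2-\frac32\epsilon\Big)H\dot{\tilde D}=4\pi G\bar\varrho\,\lambda\tilde D,\ }
\label{bound-2}
\end{equation}
with $\tilde D=X$ and $\dot{\tilde D}=Z$ at $t_0$. Only $\Pi''\geq0$ and Eqs.~(\ref{phi}) and (\ref{epsilon}) were assumed.

\subsubsection{Growth exponents}

In the matter era the growing mode of Eq.~(\ref{bound-2}) is $a^p$, with
\begin{equation}
p^2+\frac{1-3\epsilon}{2}\,p=\frac32\lambda .
\end{equation}

(i) On any scale $\lambda\leq1+\epsilon$, so $p\leq1+{\cal O}(\epsilon)$. For $\epsilon=0.1$ we have $p<1.13$, and $p=2$ would require $\epsilon\geq7/9$. Allowing the $\tau$-fluid to move thus does not restore the $a^2$ growth of small perturbations.

(ii) Consider perturbations deep in the MOND regime, $\phi\ll1$, in a box small enough that $\kappa\ll1$. These are the conditions under which Eq.~(\ref{MOND}) takes the deep-MOND form of Bekenstein and Milgrom. As $\phi$, $\kappa$ and $\epsilon$ tend to zero,
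\begin{equation}
\lambda\to\frac12\Big(\beta_b+\sqrt{\beta_b^2+4\beta_b\beta_\tau}\Big),\qquad
p\to\frac14\big(\sqrt{1+24\lambda}-1\big).
\end{equation}
For $\beta_b=0.16$ this gives $\lambda=0.455$ and $p=0.61$. Such perturbations grow {\it more slowly} than with CDM.

Both limiting exponents are attained. They belong to the growing modes of Eq.~(\ref{linear}) with $\eta_k\to1$ and $\eta_k\to0$, respectively.

\section{Discussion}
\label{sec:discussion}

We extended the cosmological PN approximation of the BMS theory in \cite{Hwang-Noh} by removing its two restrictions. The expansion can be made about any dust-like $\tau$-background, once $\Pi(h)$ and $F(Y)$ are held fixed. The motion of the $\tau$-fluid is included to 1PN order in Eqs.~(\ref{Bernoulli})--(\ref{rho-act}).

The condition $\sigma=0$ freezes the $\tau$-density, and this invalidates the $a^2$ solution. With the condition relaxed, the growth obeys Eqs.~(\ref{bound-1}) and (\ref{bound-2}). The reason is that the additional gravity in this theory is the Newtonian gravity of a conserved fluid. Gathering that fluid takes time, and its own stress opposes the gathering. Nusser's result \cite{Nusser} is not affected as a statement about the modified Poisson's equation, but it does not carry over to the BMS theory.

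The initial data in both bounds include the perturbation of the $\tau$-fluid. Baryons which start out smoother than the $\tau$-fluid can catch up with it quickly, as they do with CDM after recombination. The bounds allow this transient.

Our results have the following limits. The PN expansion is formal, and we have not proved that it converges. The bounds are estimates for regular 0PN solutions, and say nothing after caustics form. They control volume averages, so they do not determine the collapse times of rare peaks. The first bound requires Eq.~(\ref{positivity}), which can fail at high accelerations if $f$ approaches unity faster than in Eq.~(\ref{simple}). The second applies to general $f$, but only in the MOND regime.

Within these limits, MOND gives the BMS theory no advantage over CDM in growing small perturbations. If the theory is to explain the early massive galaxies through faster assembly, the gain must come from the initial conditions or from the strongly nonlinear stage. Equations (\ref{continuity})--(\ref{closure}), rather than the modified Poisson's equation alone, are the starting point for studying that stage.

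\begin{thebibliography}{99}

\bibitem{Milgrom} M. Milgrom, Astrophys. J. {\bf 270}, 365 (1983).

\bibitem{Bekenstein-Milgrom} J. Bekenstein and M. Milgrom, Astrophys. J. {\bf 286}, 7 (1984).

\bibitem{Sanders} R. H. Sanders, Mon. Not. R. Astron. Soc. {\bf 296}, 1009 (1998).

\bibitem{Nusser} A. Nusser, Mon. Not. R. Astron. Soc. {\bf 331}, 909 (2002), astro-ph/0109016.

\bibitem{McGaugh} S. S. McGaugh, J. M. Schombert, F. Lelli and J. Franck, Astrophys. J. {\bf 976}, 13 (2024).

\bibitem{Thomas} D. B. Thomas, A. Mozaffari and T. Zlosnik, arXiv:2303.00038.

\bibitem{Blanchet-Marsat} L. Blanchet and S. Marsat, Phys. Rev. D {\bf 84}, 044056 (2011).

\bibitem{Blanchet-Skordis} L. Blanchet and C. Skordis, JCAP {\bf 11}, 040 (2024), arXiv:2404.06584.

\bibitem{Blanchet-Skordis-2} L. Blanchet and C. Skordis, arXiv:2507.00912.

\bibitem{review} {\it The MOND research program: A white paper on status and prospects}, arXiv:2612.15663.

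\bibitem{Hwang-Noh} J. Hwang and H. Noh, {\it Cosmological perturbations of a relativistic MOND theory}, arXiv:2410.10205.

\bibitem{Flanagan} \'E. \'E. Flanagan, Astrophys. J. {\bf 958}, 107 (2023), arXiv:2302.14846.

\bibitem{HNP} J. Hwang, H. Noh and D. Puetzfeld, JCAP {\bf 03}, 010 (2008).

\bibitem{Layzer} W. M. Irvine, Ph.D. thesis, Harvard University (1961); D. Layzer, Astrophys. J. {\bf 138}, 174 (1963).

\bibitem{Shtanov} Y. Shtanov and V. Sahni, Phys. Rev. D {\bf 82}, 101503 (2010).

\bibitem{Loeper} G. Loeper, J. Math. Pures Appl. {\bf 86}, 68 (2006).

\bibitem{Zeldovich} Ya. B. Zel'dovich, Astron. Astrophys. {\bf 5}, 84 (1970).

\end{thebibliography}

\end{document}
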